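# Combinatorial Mandelbrot sets of every degree as quotients of the space of laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokh, Oversteegen, Ptacek and Timorin realized the boundary of the combinatorial Mandelbrot set as a quotient of the space of limits of quadratic q-laminations. We extend their theorem to every degree. We also obtain, in every degree, a locally connected model of the whole connectedness locus, characterized by a universal property. Both models separate all dendritic laminations that are not infinitely renormalizable, and in degree three an exception of this kind is unavoidable.

## 1. Results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\sigma(x)=\sigma_d(x)=dx$. *Lamination* always means sibling $\sigma$-invariant geolamination. We use the following spaces:

- $\mathrm{Lam}_d$ is the space of laminations, and $\overline{\mathbb L^q_d}$ is the closure in it of the q-laminations.
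- $\mathcal P_d$ is the space of critical portraits.
- $\mathcal C_d$ is the monic centered connectedness locus.
- $\mathcal S_d\subset\mathcal C_d$ is the closure of the Misiurewicz polynomials. Thus $\mathcal S_2$ is the boundary of the Mandelbrot set.

A q-lamination is *dendritic* if it has no infinite gaps. Its *primary class* is the set of critical portraits crossing none of its leaves.

### Previous results

The main theorem of [BOPT1] says that $\overline{\mathbb L^q_2}$ modulo minor equivalence is homeomorphic to $\mathbb T/\mathrm{QML}$. That paper states the hope of doing the same in degree $d$.

Later work treats other quadratic quotients [BOT1], unicritical laminations [BBS], and special subspaces such as the dendritic one [BOPT2, BOPT3]. A classification of q-laminations of any degree is begun in [BOT2]. Core entropy gives one continuous real-valued invariant in every degree [GT, G].

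The best global model I know for $d>2$ is the cubic one of Blokh, Oversteegen, Timorin and Wang [BOTW]. It collapses to a point each analogue of a maximal baby Mandelbrot set, as well as a large central set. The Main Problem of [BOT3] asks for the finest closed equivalence relation on cubic portraits that extends the partition into primary classes.

### New results

Regard chords as points of the torus, and let $\dim$ denote Hausdorff dimension there. A *lap* is a leaf or a gap. A lap $G$ is *$n$-rotational* if $\sigma^n(G)=G$ and $\sigma^n$ fixes no vertex of $G$. It then has a rotation number $\rho_n(G)\in(0,1)$. Put
$$\nu_n(L)=\sum_{G\ n\text{-rotational}}\delta_{\rho_n(G)}.$$
Define
$$L\simeq L'\iff \dim(L\,\triangle\, L')=0,\qquad L\approx L'\iff L\simeq L'\text{ and }\nu_n(L)=\nu_n(L')\text{ for all }n.$$

**Theorem A.** Let $d\ge2$.

1. The relation $\approx$ is closed on $\mathrm{Lam}_d$, and $X_d=\overline{\mathbb L^q_d}/\!\approx$ is a Peano continuum.
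2. On $\overline{\mathbb L^q_2}$ the relation $\approx$ is exactly minor equivalence. Thus $X_2=\mathbb T/\mathrm{QML}$.
3. There are continuous surjections $\Psi:\mathcal P_d\to X_d$ and $\Pi:\mathcal S_d\to X_d$. The first sends the primary class of each dendritic $L$ to the class of $L$. The second sends each Misiurewicz polynomial to the class of its lamination.

**Theorem B.** The relation $\simeq$ is the smallest closed equivalence relation on $\mathrm{Lam}_d$ that identifies laminations differing by countably many leaves. The quotient $Y_d=\mathrm{Lam}_d/\!\simeq$ is a Peano continuum and a quotient of $X_d$. Rational laminations induce a continuous surjection $\pi:\mathcal C_d\to Y_d$.

Call $L$ *infinitely renormalizable* if its sublaminations have periodic gaps of degree at least two with unbounded periods.

**Theorem C.** Let $L$ be dendritic and not infinitely renormalizable, for example the lamination of a Misiurewicz polynomial.

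1. No other q-lamination is $\simeq L$.
2. The fiber of $\Psi$ over $L$ is exactly the primary class of $L$.
3. The fiber of $\pi$ over $L$ consists exactly of the polynomials with the rational lamination of $L$.

In particular, in every degree, each such primary class is a full class of the finest closed extension asked for in [BOT3].

**Theorem D.** There are two distinct dendritic cubic laminations whose primary classes are merged by every closed equivalence relation on $\mathcal P_3$ that keeps each primary class together.

I do not prove that the fibers of $\pi$ are connected, and I do not describe the remaining classes in the problem of [BOT3].

Several ideas are borrowed. The graph in Proposition 4 is a Hofbauer-type graph as used in [GT]. Gao [G] shows that its escaping paths have dimension zero and that its loops give horseshoes. Here the horseshoes are localized and made stable under perturbation of the lamination, extending the rigidity argument of [BOPT1, Lemma 2.4]. The monotone sector maps come from [GM], and the use of minimal sublaminations comes from [BOTW].

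## 2. Preliminaries

The *sibling axioms* for a family of non-crossing chords say that it is forward invariant, that each leaf has a preimage leaf, and that each leaf with nondegenerate image is one of $d$ pairwise disjoint leaves with that image. A lamination is a closed such family containing all degenerate chords. "Leaf" will mean nondegenerate leaf. We use the Hausdorff metric on sets of chords.

A *box* is the set of chords joining two open arcs with disjoint closures. The *holes* of a lap are the components of the complement of its vertex set in $\mathbb T$.

We use the following known facts.

**(F1)** [BMOV] $\mathrm{Lam}_d$ is compact and contains the q-laminations. The closure of a family satisfying the sibling axioms is a lamination. The image of a lap is a lap or a point. If a gap maps onto a gap, the boundary map is an orientation-preserving composition of a monotone map and a covering.

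**(F2)** At most countably many leaves share an endpoint, and the perfect part $L^p$ of a lamination is a lamination [BOPT3, Lemmas 2.29, 3.12]. Every perfect lamination $P$ is the perfect part of a q-lamination $\hat P$ ([BMOV, Theorem 4.9], [BOTW, Lemma 4.2]; see [G, §3.3]). The endpoints of a periodic leaf have equal periods [BOPT1, Lemma 2.13].

Dendritic laminations are perfect, since two finite gaps of a q-lamination cannot share an edge.

**(F3)** ([K2], [BOPT1, §1.2]) Infinite gaps are eventually periodic. Edges of periodic gaps are eventually periodic or eventually critical. An uncountable periodic gap $U$ admits a monotone map $\phi_U:\partial U\to\mathbb T$ that collapses edges and semiconjugates the return map either to an irrational rotation or to $\sigma_k$ with $k\ge2$. The second case holds for every periodic gap of return degree $k\ge2$. We call these gaps *hyperbolic*.

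**(F4)** A finite family $\Theta$ of non-crossing critical chords cuts the disk into regions. The *sector* of a region is the union of its open boundary arcs. The family is a *critical portrait* if $\sigma$ is injective on each sector. There are then $d$ nonempty sectors $S_i$, each of length $1/d$, with closed regions $R_i$.

Identifying portraits with the same sectors gives the space $\mathcal P_d$ of [K4, T+]. It is compact and connected. It is locally connected, being a finite union of continuous images of polytopes. If $\Theta_j\to\Theta$, then after relabeling, every compact subset of $S_i(\Theta)$ lies in $S_i(\Theta_j)$ for large $j$.

A portrait is *compatible* with $L$ if it crosses no leaf. Every maximal non-crossing family of critical chords that crosses no leaf of $L$ is a portrait. This is the standard fact that $L$ has total criticality $d-1$ [T+, §2].

**(F5)** ([BFH, K4], [DF, Proposition 7.17]) Portraits with strictly preperiodic vertices are dense. Each such $\Theta$ is compatible with the dendritic lamination $L_\Theta$ of a Misiurewicz polynomial. Two rational rays of that polynomial land together if their angles lie in a common sector at every iterate.

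### Sector maps and generic leaves

Let $g_i$ be the monotone degree one circle map that equals $\sigma$ on $R_i\cap\mathbb T$ and is constant on each complementary arc. For a word $w=w_0\dots w_{n-1}$, put $g_w=g_{w_{n-1}}\circ\dots\circ g_{w_0}$.

Let $Z$ be the grand orbit of the vertices of $\Theta$. It is countable and dense, and it contains finitely many periodic points. Points outside $Z$ have itineraries with respect to the sectors. The inverse of $\sigma|S_i$ is affine with slope $1/d$ away from finitely many points. Hence:

> (1) The points whose itinerary begins with a given word of length $n$ are covered by $O(n)$ arcs of length at most $d^{-n}$.

A leaf is *generic* if its endpoints are outside $Z$. By (F2), all but countably many leaves are generic.

Suppose $\Theta$ is compatible with $L$. Then both endpoints of a generic leaf have the same itinerary, so generic leaves with different itineraries are disjoint. By the sibling axioms, a generic leaf has exactly one preimage leaf in each sector.

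**Lemma 1.** For a lamination $M$, let $A(M)$ be the set of chords $\ell$ contained in a hyperbolic gap $U$ of $M$, of return degree $k$, such that $\phi_U(\ell)$ spans a shorter arc of length at least $1/(k+1)$. Then $A(M)$ is compact and disjoint from $M$. If $L\supset M$ is a lamination, all but countably many leaves of $L\setminus M$ have an iterate in $A(M)$.

*Proof.* Each cycle of hyperbolic gaps contains a chord of a fixed compatible portrait as a diagonal. So there are finitely many hyperbolic gaps, and the first assertion follows.

Each fiber of a map $\phi_U$ contains only countably many vertices. Indeed, the images of a wandering fiber have diameters tending to zero, so by expansion its vertices eventually collapse to a point. A periodic fiber is an arc mapped monotonically into itself, so each vertex orbit in it converges and is therefore eventually fixed. Thus only countably many nondegenerate chords of $U$ have degenerate $\phi_U$-image.

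After countably many leaves are discarded, every leaf of $L\setminus M$ therefore maps into an uncountable periodic gap $U$ of $M$, and its $\phi_U$-image never degenerates. The rotation case is impossible, because the iterates would cross. Under $\sigma_k$, a chord shorter than $1/(k+1)$ grows until it has at least that length. ∎

## 3. The core

The *core* $L^+$ consists of the degenerate chords and the leaves all of whose neighborhoods in $L$ have positive dimension. By Lindelöf's theorem, $\dim(L\setminus L^+)=0$. Hence $(L^+)^+=L^+$, and
$$L\simeq L'\iff L^+=L'^+.$$

**Lemma 2.** $L^+$ is a perfect lamination.

*Proof.* It is closed and perfect, and its generic leaves are dense in it. Near a generic leaf, $\sigma$ and its $d$ inverse branches into the sectors are similarities taking generic leaves to leaves. So the generic leaves of $L^+$ satisfy the sibling axioms. Apply (F1). ∎

**Lemma 3.** Let two disjoint leaves of $L$ bound a strip with closed boundary arcs $I,J$, and let $\sigma^n$ be injective on $I\cup J$. Let $x\in I$ and $y\in J$, with at least one of them interior to its arc. If $\sigma^n(xy)\in L$, then $xy\in L$.

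*Proof.* Say $x$ is interior. The sibling axioms give a leaf $xz$ with $\sigma^n(xz)=\sigma^n(xy)$. It cannot leave the strip, so $z\in I\cup J$, and hence $z=y$. ∎

**Proposition 4.** Let a box $W$ meet $L^+$. There is a compact set $H\subset W$ of positive dimension that is contained in every lamination sufficiently close to $L$. It contains leaves that eventually map to periodic leaves of arbitrarily large period.

*Proof.* Fix a portrait compatible with $L$.

**Step 1: a recurrent pair.** For $p,q\in Z$, let $E(p,q)$ be the set of generic leaves separating $p$ from $q$, ordered from $p$ to $q$. Those in $S_i$ form an interval, which $\sigma$ maps order-isomorphically onto $E(g_ip,g_iq)$.

Choose $p_0,q_0\in Z$ separated by every chord of $W$. A leaf of $E(p_0,q_0)$ with itinerary $(i_n)$ determines a path
$$(p_{n+1},q_{n+1})=(g_{i_n}p_n,\ g_{i_n}q_n).$$
Let $V$ be the image of the vertex set of the portrait, and let $V_m=V\cup\sigma V\cup\dots\cup\sigma^mV$. Note that $g_ip\in V$ unless $p\in S_i$.

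Consider paths that avoid $V_m\times V_m$. At each step the letter must be the sector of $p_n$ or of $q_n$. There is a choice only if these sectors differ and both $\sigma p_n,\sigma q_n\notin V_m$. After such a step one coordinate lies in $V$, so there is no choice during the next $m$ steps. Hence at most $2^{1+n/m}$ such paths of length $n$ start from a given pair. By (1), the leaves whose paths eventually avoid $V_m\times V_m$ have dimension at most $\log2/(m\log d)$.

Take $m$ large. Then for some $(p,q)\in V_m\times V_m$, the leaves in $W$ whose paths visit $(p,q)$ infinitely often have positive dimension. By (1) they have uncountably many itineraries. This has two consequences.

First, there are two distinct first-return words at $(p,q)$. Concatenating them in the two orders gives distinct words $u,v$ of the same length $N$, both leading from $(p,q)$ to itself. Put $E=E(p,q)$. For a word $a$ in the letters $u,v$, let $h_a:E\to E$ be the increasing inverse branch along $a$. We may assume $h_u(E)<h_v(E)$.

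Second, take three of these leaves with distinct itineraries. A long initial word of the middle one, ending at $(p,q)$, defines an interval between the other two. So **every leaf of $E$ has an iterated preimage leaf in $W$.**

**Step 2: a homoclinic leaf.** Let $X_a$ be the union of the two smallest closed arcs, one in $[p,q]$ and one in $[q,p]$, containing the endpoints of the leaves in $h_a(E)$. For $\omega\in\{u,v\}^{\mathbb N}$ put $X_\omega=\bigcap_jX_{\omega|j}$.

Distinct periodic sequences have two disjoint cylinders strictly between them in the lexicographic order. Leaves from these two cylinders are disjoint. So the sets $X_\omega$ with $\omega$ periodic are pairwise disjoint.

Let $Q$ be the finite set consisting of $p$, $q$, the periodic points of $Z$, and the points sent to a vertex of the portrait by some $\sigma^i$ with $0\le i<N$. Choose a nonconstant periodic $\omega=w^\infty$ such that $X_{\omega'}\cap Q=\emptyset$ for every shift $\omega'$ of $\omega$.

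Write such a shift as $\omega'=a\omega''$ with $a\in\{u,v\}$. The monotone map $g_a$ fixes $p$ and $q$, maps the arcs of $X_{\omega'}$ onto those of $X_{\omega''}$, and equals $\sigma^N$ near $X_{\omega'}$. So it multiplies their lengths by $d^N$. By periodicity the lengths are zero. Thus $X_\omega$ is the pair of endpoints of a generic periodic leaf $\gamma\in E$.

Fix a large $r$. As $j\to\infty$, the leaves $h_w^jh_u^r\gamma$ and $h_w^jh_v^r\gamma$ converge to $\gamma$ from opposite sides. They are iterated preimages of $\gamma$ and are disjoint from it. Pulling back locally, we see that every iterated preimage leaf of $\gamma$ is also a limit, from both sides, of leaves disjoint from it.

**Step 3: stability.** Let $\ell\in L$ and $\sigma^n\ell=\gamma$. Enclose $\ell$ in a thin strip bounded by leaves disjoint from it. Every lamination $L'$ near $L$ has a nearby strip. By Lemma 3, there is a ball about $\gamma$ on which the affine inverse branch taking $\gamma$ to $\ell$ maps leaves of $L'$ to leaves of $L'$, for all $L'$ near $L$.

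Apply this three times:

- to $\ell=\gamma$, obtaining a contraction $b_0$ of a closed ball $O$ about $\gamma$;
- to a preimage $\ell\ne\gamma$ interior to $O$, obtaining a branch $b$;
- to a preimage $\ell\in W$, obtaining a branch $b'$.

For large $j$, the similarities $b_0^j$ and $b\,b_0^j$ map $O$ onto disjoint subsets of $O$. They preserve the nonempty compact set $L'\cap O$, which therefore contains their attractor $H_0$. This attractor has positive dimension and contains infinitely many periodic leaves. Take $H=b'b_0^j(H_0)$ with $j$ large. ∎

**Corollary 5.** The relation $\simeq$ is closed.

*Proof.* Let $L_j\to L$ and $L_j'\to L'$, with $L_j^+=L_j'^+$. By Proposition 4, a box meeting $L^+$ meets $L_j^+\subset L'_j$ for all large $j$. Hence $L^+\subset L'$, and so $L^+\subset L'^+$. The reverse inclusion is symmetric. ∎

Thus $Y_d$ is compact and metrizable. Let $\kappa:\mathrm{Lam}_d\to Y_d$ be the projection.

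## 4. Continuity of the rotation spectrum

Suppose $G$ is a gap with $\sigma^nG=G$. If the boundary map has a fixed point inside an edge, it fixes the endpoints of that edge. So on an $n$-rotational gap it has no fixed point, and hence has degree one.

For any $n$-rotational lap, extend $\sigma^n$ from the vertices affinely over the holes. This gives a monotone degree one circle map $g_G$ without fixed points, and $\rho_n(G)$ is its rotation number. The map $g_G$ is $d^n$-Lipschitz, because its increment between vertices $x<y$ lies in $[0,1]$ and is congruent to $d^n(y-x)$ modulo $1$.

**Proposition 6.** The measure $\nu_n(L)$ is locally finite on $(0,1)$. It depends continuously on $L$ in the vague topology, that is, when tested against compactly supported continuous functions.

*Proof.* Let $L_j\to L$.

(a) Suppose $G_j$ is an $n$-rotational lap of $L_j$ and $\rho_n(G_j)\to\rho\in(0,1)$. Along a subsequence, $G_j\to G$ and $g_{G_j}\to g$ uniformly. The map $g$ has rotation number $\rho$ and agrees with $\sigma^n$ on the vertices of $G$. So $G$ is an $n$-rotational lap of $L$ with $\rho_n(G)=\rho$.

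(b) Conversely, let $G$ be an $n$-rotational lap of $L$. We claim that for large $j$ exactly one $n$-rotational lap of $L_j$ is near $G$. The limit argument in (a) then shows that its rotation number tends to $\rho_n(G)$.

If $G$ is a gap, let $G_j$ be the gap of $L_j$ containing a given interior point of $G$. Both $G_j$ and $\sigma^nG_j$ converge to $G$, so they coincide for large $j$. Since $\sigma^n$ has finitely many fixed points, $G_j$ eventually contains none. No other lap is near $G$.

Let $G=ab$ be a flipped leaf and put $D=d^n$. By expansion, the only $\sigma^n$-invariant set near $\{a,b\}$ is $\{a,b\}$ itself, so we must show $G\in L_j$. Take a leaf $(a+s,b+t)\in L_j$ with $(s,t)$ small, and assume $(s,t)\neq(0,0)$. It does not cross its second image $(a+D^2s,b+D^2t)$, so $st\le0$. Together with its first image $(a+Dt,b+Ds)$ it bounds a strip. Lemma 3 shows successively that
$$(a+t/D,\ b+s/D),\quad(a+s/D^2,\ b+t/D^2),\ \dots$$
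belong to $L_j$. They converge to $G$.

Applied to a constant sequence, (a) and (b) give local finiteness. In general they give continuity. ∎

So $\psi=(\kappa,\nu_1,\nu_2,\dots)$ is a continuous map from $\mathrm{Lam}_d$ to a metrizable space, and its fibers are the $\approx$-classes. Hence $\approx$ is closed, and we identify $X_d$ with $\psi(\overline{\mathbb L^q_d})$.

## 5. Critical portraits

For a portrait $\Theta$, put
$$\nu_n(\Theta)=\sum_{|w|=n,\ \rho(g_w)\ne0}\delta_{\rho(g_w)},$$
where $\rho$ denotes rotation number. The maps $g_i$ vary continuously, so $\nu_n$ is continuous on $\mathcal P_d$.

Let $L$ be a q-lamination. The return map of a hyperbolic gap fixes a vertex. So we can choose a vertex $v_U$ of each hyperbolic gap $U$ with $\sigma v_U=v_{\sigma U}$. A compatible portrait is *adapted* to $L$ if, for some such choice, it contains every chord joining $v_U$ to another vertex of $U$ with the same image. Adapted portraits exist by (F4). If $L$ is dendritic, every compatible portrait is adapted.

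**Proposition 7.** If $\Theta$ is adapted to $L$, then $\nu_n(\Theta)=\nu_n(L)$.

*Proof.* Suppose a gap $G$ of $L$ maps onto a gap. It has no two adjacent critical edges, since otherwise it would be the hull of a class mapping to a point. So if $G$ has a critical diagonal, each of the two resulting boundary arcs covers $\partial\sigma(G)$. In particular, a gap of degree one lies in a single region $R_i$.

We also have:

> (2) If the interior of $R_i$ meets a hyperbolic gap $U$, then $g_i(v_U)=v_{\sigma U}$.

This is clear if $v_U\in R_i$. Otherwise $v_U$ lies behind a boundary chord $c$ of $R_i$, and $c$ is a diagonal of $U$. The closed arc of $\partial U$ on the other side of $c$ contains a vertex $z$ with $\sigma z=v_{\sigma U}$. The chord $v_Uz\in\Theta$ cannot cross $c$. So $z$ is an endpoint of $c$, which proves (2).

Now let $G$ be $n$-rotational. Each $\sigma^jG$ lies in a unique region $R_{w_j}$. This defines a word $w$ of length $n$ with $\rho(g_w)=\rho_n(G)$. We show that $G\mapsto w$ is a bijection onto the words with $\rho(g_w)\ne0$.

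*Injectivity.* Suppose $G'\ne G$ has the same word. Its vertices lie in the closure $I$ of a hole of $G$. The image $g_w(I)$ is a point or the closure of a hole of $G$. It is not $I$, since $g_w$ has no fixed point. The vertices of $G'$ lie in $I\cap g_w(I)$. This set has two points only if it is the vertex set of $G$, so $G'=G$, a contradiction.

*Surjectivity.* Each $g_i$ either collapses the vertices of a lap $G$ to a point, when $G$ lies behind a boundary chord of $R_i$, or maps them to vertices of $\sigma G$. Indeed, in the second case any boundary chord cutting off a vertex of $G$ is a diagonal of $G$.

Let $\rho(g_w)\ne0$. Extend $g_w$ affinely over the leaves, and then affinely along vertical segments across the gaps. The extension is continuous, because no leaf crosses the interior of a limit of such segments transversally. By Brouwer's theorem it has a fixed point $z$, which lies in the open disk.

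Let $G$ be the smallest lap containing $z$. Its vertices are not collapsed at any stage of $g_w$. So $\sigma^nG$ contains $z$, and therefore $\sigma^nG=G$. If $G$ were hyperbolic, (2) would give $g_w(v_G)=v_G$, which is impossible. Hence $\sigma^jG\subset R_{w_j}$ for all $j<n$, and $G$ is $n$-rotational with word $w$. ∎

We will use the following observation several times.

> (3) Suppose two chords of a box lie in the hulls of different classes of an equivalence relation with finite unlinked classes. Then an edge of one of these hulls lies weakly between them, hence in the box.

Say that $L$ *respects* $\Theta$ if every leaf with no endpoint at a vertex of $\Theta$ has both endpoints in one sector.

**Proposition 8.** Let $\Theta_j\to\Theta$, where the $\Theta_j$ are strictly preperiodic, and let $L_{\Theta_j}\to L'$. Then $L'$ respects $\Theta$. Moreover:

1. If $L$ respects $\Theta$, then $L^+\subset L'$.
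2. If $\Theta$ is adapted to a q-lamination $L$, then $L^+=L'^+$.

*Proof.* The first assertion follows from the continuity of sectors.

1. Let a box meet $L^+$. By Proposition 4 it contains two rational leaves of $L$ with distinct eventual periods, so large that the leaves are generic. Their orbits are finite. So for large $j$ the endpoints of each have a common $\Theta_j$-itinerary. By (F5) and (3), $L_{\Theta_j}$ meets the box.

2. Put $K=L'^+$. Suppose a leaf of $K$ crosses a leaf $m\in L$. Then the generic leaves of $L'$ crossing $m$ have positive dimension. If such a leaf $\ell$ has its endpoints in $S_i$, then $m\subset R_i$ and $\sigma\ell$ crosses $\sigma m$. By induction all these leaves have the same itinerary, contradicting (1). Thus $K\cup L$ is a lamination.

Let $xy$ be a generic leaf of $K$ in a hyperbolic gap $U$ of $L$. Let $I$ be the arc of $\partial U$ between $x$ and $y$ that avoids $v_U$. No chord of $\Theta$ separates $x$ from $y$, so $I$ contains no preimage of $v_{\sigma U}$. Inductively, no image of $I$ contains the marked vertex of its gap. Since $\sigma_k$ is expanding, $\phi_U(I)$ is a point.

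By Lemma 1, $K\setminus L$ is countable. Hence $K\subset L^+$, and part 1 gives equality. ∎

By part 1, the core of $L'$ depends only on $\Theta$. By Propositions 6 and 7, $\nu_n(L')=\nu_n(\Theta)$. So $\psi(L_{\Theta_j})$ has a limit that depends only on $\Theta$. This defines a continuous map $\Psi:\mathcal P_d\to X_d$, and
$$\Psi(\Theta)=\psi(L)\quad\text{whenever }\Theta\text{ is adapted to }L.\tag{4}$$

The image of $\Psi$ is compact and contains the class of every q-lamination, so $\Psi$ is onto. Hence $X_d$ is a Peano continuum. Every core $K$ is the core of the q-lamination $\hat K$. So $X_d$ maps onto $Y_d$, which is therefore a Peano continuum too.

This proves Theorem A(1) and the assertions about $\Psi$ in A(3).

## 6. Degree two

We prove Theorem A(2). Identify $\theta\in\mathbb T$ with the diameter $\sigma_2^{-1}(\theta)$. The lamination without leaves is given the minor $\{0\}$.

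Let $\theta$ be an endpoint of the minor of a q-lamination $L$. The diameter $\theta$ lies in the critical lap. In the hyperbolic case, one of its endpoints is fixed by the return map. So it is adapted, and $\psi(L)=\Psi(\theta)$. Minors vary continuously, so this equality holds on all of $\overline{\mathbb L^q_2}$. Minors do not cross [T], so intersecting minors share an endpoint. Therefore minor equivalence implies $\approx$.

By [BOPT1, Theorem 3.10], the minor classes correspond to the classes of QML. For the converse it thus suffices to show that $\Psi(\theta)=\Psi(\theta')$ forces $\theta$ and $\theta'$ into one QML-class.

For a hyperbolic component $W$ of the Mandelbrot set, let $r_W:\mathbb T\to\mathbb T$ be its internal angle function. It is continuous, it vanishes exactly outside the open arc of the wake of $W$, and it equals $a/b$ on the closed arc of the $a/b$-subwake. We use these classical facts.

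- Wakes are nested or disjoint, and a smaller wake lies in one subwake of a larger one. For a Misiurewicz parameter with angle $\theta$, the cycles of period $p$ and rotation number $a/b\ne0$ correspond bijectively to the components $W$ of period $p$ with $r_W(\theta)=a/b$ [M].
- A component is determined by its angled internal address [S]. Hence it is determined by its period, its predecessors of lower period, and the subwakes of these that contain it.
- Periodic minors are dense among the leaves of QML. Each infinite gap of QML corresponds to a component $W$, and $r_W$ identifies two of its vertices only if they bound an edge [T].

The first fact, (4) and continuity give, for every $\theta$,
$$\nu_n(\theta)=\sum_{p\mid n}\ \sum_{\operatorname{per}W=p}p\,\delta_{(n/p)r_W(\theta)},$$
where atoms at $0$ are omitted. Suppose $\Psi(\theta)=\Psi(\theta')$. By induction on $n$, the multisets of nonzero values of $r_W$, over the components of period $n$, agree at $\theta$ and $\theta'$.

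We claim that $r_W(\theta)=r_W(\theta')$ for every $W$. Otherwise let $n$ be the least period of a component where this fails. By equality of the multisets, there are two such components $W,W'$ of period $n$ with $r_W(\theta)=r_{W'}(\theta')\ne0$.

A wake of period less than $n$ that contains one of $\theta,\theta'$ contains both, with equal internal angles. It cannot lie inside the wake of $W$ or of $W'$, since $r_W$ and $r_{W'}$ distinguish $\theta$ from $\theta'$. So it contains both of these wakes. By the second fact $W=W'$, which contradicts $r_W(\theta)\ne r_W(\theta')$.

Consequently the chord $\theta\theta'$ crosses no periodic minor, and hence no leaf of QML. It lies in a lap of QML. By the third fact, its endpoints belong to one class. ∎

## 7. Polynomials

For $f\in\mathcal C_d$, let $\lambda(f)$ be the relation of landing together on rational angles. By Kiwi [K1], it is closed in $(\mathbb Q/\mathbb Z)^2$ and satisfies the axioms of an invariant laminational relation. Conversely, the restriction to $\mathbb Q/\mathbb Z$ of any invariant laminational relation is some $\lambda(f)$.

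Let $L(f)$ be the closure of the set of edges of the classes of $\lambda(f)$. It is a lamination by (F1). By closedness, each rational leaf of $L(f)$ joins rays that land together. Put $\pi(f)=\kappa(L(f))$.

**Continuity of $\pi$.** Let $f_j\to f$, and pass to a subsequence with $L(f_j)\to L'$. A rational ray of $f$ of sufficiently large eventual period lands at an eventually repelling point whose orbit contains no critical point. By stability of such rays [DH], two of them land together for $f$ if and only if they do so for all $f_j$ with $j$ large.

Suppose a box meets $L(f)^+$. Proposition 4 gives two rational leaves of $L(f)$ in it with distinct large eventual periods. By stability and (3), $L(f_j)$ meets the box for large $j$. So $L(f)^+\subset L'$.

Suppose a box meets $L'^+$. Proposition 4 gives two such leaves that belong to every $L(f_j)$ with $j$ large. By stability and (3), $L(f)$ meets the box. So $L'^+\subset L(f)$. Hence $\kappa(L')=\pi(f)$.

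**Surjectivity of $\pi$.** Given a core $K$, choose $f$ realizing the rational part of $\hat K$. Rational leaves are dense in $K$ by Proposition 4. So $K\subset L(f)\subset\hat K$, and $L(f)^+=K$.

**The map $\Pi$.** A polynomial $f\in\mathcal S_d$ has no attracting cycle. For a fixed point $z$ of $f^n$ with multiplier $\mu$, define $\rho(z)\in\mathbb T$ to be the combinatorial rotation number if $|\mu|>1$, and $\arg\mu/2\pi$ if $|\mu|=1$. The Pommerenke–Levin–Yoccoz inequality [H] gives, for a suitable branch of the logarithm,
$$|\log\mu-2\pi i\rho(z)|^2\le 2n\log d\cdot\log|\mu|.$$
So $\rho$ is continuous in $(f,z)$ at indifferent points. It is locally constant at repelling points, by stability of rays. Hence
$$\nu_n(f)=\sum_{f^n(z)=z,\ \rho(z)\ne0}\delta_{\rho(z)}$$
is continuous on $\mathcal S_d$.

Put $\Pi=(\pi,\nu_1,\nu_2,\dots)$. For a Misiurewicz polynomial with q-lamination $L$, we have $L^+\subset L(f)\subset L$ and $\nu_n(f)=\nu_n(L)$. So $\Pi(f)=\psi(L)$. These values are dense in $X_d$ by (F5) and (4). Thus $\Pi(\mathcal S_d)=X_d$, and Theorem A is proved.

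## 8. The universal property and the fibers

**Lemma 9.** A perfect lamination that has a leaf has a periodic leaf.

*Proof.* Suppose it has an infinite gap, and hence a periodic one. An edge $e$ of an infinite gap $G$ cannot be critical. Otherwise, leaves approaching $e$ and disjoint from it would map to short leaves cutting a vertex off the gap $\sigma G$. So (F3) gives a periodic leaf.

If there is no infinite gap, the lamination is dendritic by (F2). Take a compatible portrait. It has no periodic vertex, because $\sigma$ is injective on periodic classes.

If $g_i$ has a fixed point, it has one in $R_i$. Indeed, the lifted displacement $g_i(x)-x$ is periodic and is strictly decreasing outside $R_i$. Each of the $d-1$ fixed points of $\sigma$ lies in only one of the $d$ regions. So some $g_i$ has no fixed point. Proposition 7 then gives a finite invariant lap, and its edges are periodic. ∎

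**Proposition 10.** Let $P$ be a perfect lamination, and let $M$ be a lamination with $P^+\subset M\subsetneq P$. There is a lamination $M'$ with $M\subset M'\subset P$ such that $M'\setminus M$ is countable and meets $A(M)$.

*Proof.* The set $P\setminus M$ is uncountable, so $P$ meets $A=A(M)$ by Lemma 1. By compactness and Zorn's lemma, there is a minimal lamination $N\subset P$ meeting $A$. If $N\cap A$ is countable, Lemma 1 shows that $M'=M\cup N$ works.

Suppose instead that $N\cap A$ is uncountable. We derive a contradiction. Fix a portrait compatible with $P$, and a hyperbolic gap $U$ of $M$ containing uncountably many leaves of $N$. Let $k$ be its return degree and put $\phi=\phi_U$.

*A periodic leaf.* Call a leaf of $N$ in $U$ *good* if the $\sigma_k$-grand orbits of the $\phi$-images of its endpoints avoid both $\phi(Z\cap U)$ and the points with nontrivial fiber. All but countably many leaves of $N$ in $U$ are good.

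An endpoint of a good leaf has exactly $k$ preimages in $U$ under the return map, and none of them is an endpoint of an edge. The preimage leaves issuing from them cannot cross edges of $U$, so they stay in $U$. They are good and pairwise disjoint. Hence the $\phi$-images of the good leaves satisfy the sibling axioms for $\sigma_k$.

The closure of this family is an uncountable lamination. By Lemma 9, its perfect part has a periodic leaf. That leaf is a one-sided limit of images of good leaves $\gamma_j$, with the images disjoint from it. The $\gamma_j$ converge to a leaf $\gamma\in N$. Its endpoints are the ends of two periodic fibers on the side of approach, so they are periodic. Since $\phi(\gamma)$ is nondegenerate and periodic, $\gamma\notin M$ and the orbit of $\gamma$ meets $A$.

*A horseshoe.* The chords near $\gamma$, disjoint from it and on the side of the $\gamma_j$, form an open quadrant $O$ in the torus. Call an affine inverse branch $b$ of an iterate of $\sigma$, defined near $\gamma$, *admissible* if it maps into $N$ all generic leaves of $N\cap O$ sufficiently close to $\gamma$.

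By Lemma 3, a contracting branch $b_0$ fixing both endpoints of $\gamma$ is admissible. If $b$ is admissible and is not the identity, then $\sigma\circ b$ is admissible. Every admissible branch has exactly $d$ admissible lifts, one into each sector, because the inverse of $\sigma|S_i$ is affine on small one-sided neighborhoods. The values of these lifts at $\gamma$ are limits of $d$ disjoint siblings and have nondegenerate image, so they are disjoint.

Thus the leaves $b(\gamma)$, for $b$ admissible, satisfy the sibling axioms and include the orbit of $\gamma$. By minimality they are dense in $N$.

Shrink $O$ so that $\overline O$ misses $M$ and $b_0$ preserves the generic leaves of $N\cap O$. Choose an admissible $b$ with $b(\gamma)\in O$. For large $j$, the similarities $b_0^j$ and $b\,b_0^j$ map $\overline O$ onto disjoint subsets of itself and preserve the generic leaves of $N\cap O$. Their attractor has positive dimension and lies in $P\setminus M$. This contradicts $P^+\subset M$. ∎

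**End of the proof of Theorem B.** The relation $\simeq$ is closed by Corollary 5, and it identifies laminations differing by countably many leaves. Let $\mathcal E$ be another closed equivalence relation with this property. Given $L$, put $P=L^p$, so that $L\,\mathcal E\,P$ and $P^+=L^+$.

Consider the laminations $M$ with $P^+\subset M\subset P$ and $M\,\mathcal E\,P^+$. The closure of the union of a chain of them is a Hausdorff limit of its members, so it belongs to the family. Hence the family has a maximal element. By Proposition 10 this element is $P$. So $L\,\mathcal E\,L^+$ for every $L$, and $\mathcal E$ contains $\simeq$. ∎

**Lemma 11.** Let $P$ be a perfect lamination. If $P^+\ne P$, then $P$ is infinitely renormalizable. If $P$ is compatible with a portrait with rational vertices, then it is not infinitely renormalizable.

*Proof.* Let $P^+\ne P$. Since $P\setminus P^+$ is uncountable, Proposition 10 gives an infinite sequence $P^+=M_0\subset M_1\subset\cdots$ in $P$ with $M_{j+1}\cap A(M_j)\ne\emptyset$. Suppose that the periods of all their hyperbolic gaps divide $n$, and let $\deg$ denote the degree of $\sigma^n$ on a gap.

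Each hyperbolic gap $U'$ of $M_{j+1}$ lies in a hyperbolic gap $U$ of $M_j$. Outside a countable set, a vertex of $U$ has exactly $\deg U$ preimages in $U$. So $\deg U'\le\deg U$. In the case of equality, $U'$ contains the whole backward orbit in $U$ of a typical vertex, so $\phi_U$ maps the vertices of $U'$ onto $\mathbb T$. Then $U'$ is the only hyperbolic gap of $M_{j+1}$ in $U$, and $U$ contains no leaf of $M_{j+1}\cap A(M_j)$.

So at each step, at least one entry of the finite multiset of degrees is replaced by finitely many smaller entries, and the remaining entries are unchanged. This cannot continue forever. Hence the periods are unbounded.

For the second assertion, let $M\subset P$ be a lamination. Each cycle of hyperbolic gaps of $M$ contains a chord of the portrait. It therefore contains one of the finitely many periodic points of $Z$, say of period $p$. At most two leaves of $P\subset\hat P$ contain that point, so at most three gaps of $M$ do. Hence the cycle has period at most $3p$. ∎

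**Proof of Theorem C.** By Lemma 11, $L^+=L$, and Misiurewicz laminations satisfy the hypothesis. Any lamination equivalent to $L$ thus contains $L$, and its extra leaves are diagonals of finite gaps of $L$.

1. A q-lamination containing $L$ has no such diagonals, because the vertices of each gap of $L$ lie in one of its classes.

2. By (4), $\Psi$ equals $\psi(L)$ on the primary class. Conversely, let $\Psi(\Theta)=\psi(L)$. Then $L$ is contained in the lamination $L'$ of Proposition 8, so $L$ respects $\Theta$. Generic leaves are dense in $L$, so no chord of $\Theta$ crosses a leaf of $L$.

3. Let $\pi(f)=\kappa(L)$, so that $L\subset L(f)$. The rational leaves of $L$ join rays that land together, and each edge of a class of $\lambda(f)$ lies in a lap of $L$. So $\lambda(f)$ is the rational part of $L$. The converse was shown in the proof that $\pi$ is onto. ∎

## 9. Proof of Theorem D

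A closed equivalence relation on $\mathcal P_3$ has a metrizable quotient. So it suffices to find portraits in two different primary classes that no continuous function $h:\mathcal P_3\to\mathbb R$, constant on primary classes, can separate. Fix such an $h$.

Let $C\subset[0,\frac12]$ be the set of numbers with ternary digits $0$ and $1$. Reading these digits in binary gives a map $\phi:C\to\mathbb T$ semiconjugating $\sigma_3$ to $\sigma_2$. A non-dyadic $t$ has a unique preimage $\tilde t$. For $x\in C$, let $\Theta(t,x)$ consist of the chords
$$c_t=\Big\{\frac{\tilde t}{3},\frac{\tilde t+1}{3}\Big\},\qquad c'_x=\Big\{\frac{x+5}{9},\frac{x+8}{9}\Big\}.$$
The function $H(t,x)=h(\Theta(t,x))$ is continuous.

*Strictly preperiodic $t$.* Let $x,x'\in C$ be rational, with orbits always strictly on the same side of $c_t$. Then $y=(x+2)/3$ and $y'=(x'+2)/3$ have the same $\Theta(t,x)$-itinerary. By (F5) they lie in one class of $L_{\Theta(t,x)}$.

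The class containing $c'_x$ maps onto this class. If it does so with degree three, it contains all preimages of $y'$. If the degree is two, it is disjoint from $c_t$, so it omits the preimage $y'/3$ and contains the other two. In both cases it contains $c'_{x'}$. Hence $H(t,x)=H(t,x')$.

This applies to the two points of any dyadic fiber of $\phi$. By continuity, $H(t,\cdot)$ descends to $\mathbb T$ for every non-dyadic $t$. It also applies to the generic rational leaves of the quadratic Misiurewicz lamination $L_t$. These are dense in $L_t$ by Lemma 11 and Proposition 4. So $H(t,\cdot)$ takes equal values at the two ends of every leaf of $L_t$.

*Roots of the period-doubling cascade.* Let $t\ne0$ be a root angle of a component in the quadratic period-doubling cascade. Choose non-dyadic strictly preperiodic $t_j\to t$ with $L_{t_j}\to L$. Then $H(t,\cdot)$ takes equal values at the ends of every leaf of $L$.

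By (4), $L$ is $\approx$-equivalent to the lamination of that component, which is countable and has only rational rotation numbers. So $L$ has no Siegel gap, and its core has no leaves. Since $L$ is compatible with a rational diameter, Lemma 11 applied to $L^p$ shows that $L$ is countable. Every periodic gap of $L$ is a limit of finite periodic gaps of the $L_{t_j}$, so it lies in a half-disk. Hence $L$ has no hyperbolic gap either, and all its gaps are countable.

Extend $H(t,\cdot)$ to be constant on leaves. On the boundary of a gap it is continuous with countable image, hence constant. It therefore extends continuously to the disk, constant on laps. Countably many laps cover the open disk, so $H(t,\cdot)$ is constant.

*The Feigenbaum limit.* Let these roots tend to a Feigenbaum angle $t_*$. Then $H(t_*,0)=H(t_*,\frac18)$.

Both $\Theta(t_*,0)$ and $\Theta(t_*,\frac18)$ have aperiodic kneading, meaning that no vertex has a periodic one-sided itinerary. For $c_{t_*}$ this holds because the Feigenbaum kneading sequence is not eventually periodic. For $c'_x$ it holds because the orbit visits the sector behind $c'_x$ and then never returns to it. By Kiwi [K3, K4], each portrait with aperiodic kneading is compatible with a dendritic lamination.

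The two laminations are distinct. Otherwise the crossing chords $c'_0$ and $c'_{1/8}$ would lie in one class. So would their second images $0$ and $\frac18$, which have different periods. ∎

## References

- [BBS] S. Bhattacharya, A. Blokh, D. Schleicher, *Unicritical laminations*, arXiv:2101.08101.
- [BFH] B. Bielefeld, Y. Fisher, J. Hubbard, *The classification of critically preperiodic polynomials as dynamical systems*, J. Amer. Math. Soc. 5 (1992).
- [BMOV] A. Blokh, D. Mimbs, L. Oversteegen, K. Valkenburg, *Laminations in the language of leaves*, Trans. Amer. Math. Soc. 365 (2013).
- [BOPT1] A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin, *The combinatorial Mandelbrot set as the quotient of the space of geolaminations*, arXiv:1503.00351.
- [BOPT2] Same authors, *Models for spaces of dendritic polynomials*, arXiv:1701.08825.
- [BOPT3] Same authors, *Laminational models for some spaces of polynomials of any degree*, arXiv:1401.5123.
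- [BOT1] A. Blokh, L. Oversteegen, V. Timorin, *Perfect subspaces of quadratic laminations*, arXiv:1707.05384.
- [BOT2] Same authors, *Root laminations of arbitrary degree*, arXiv:2604.23607.
- [BOT3] Same authors, *Limit cubic laminations*, arXiv:2607.26812.
- [BOTW] A. Blokh, L. Oversteegen, V. Timorin, Y. Wang, *A model of the cubic connectedness locus*, arXiv:2304.11516.
- [DF] R. Dujardin, C. Favre, *Distribution of rational maps with a preperiodic critical point*, arXiv:math/0601612.
- [DH] A. Douady, J. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. Orsay (1984–85).
- [G] Y. Gao, *Continuity of biaccessibility dimension for polynomials*, arXiv:2610.22870.
- [GM] L. Goldberg, J. Milnor, *Fixed points of polynomial maps II*, Ann. Sci. École Norm. Sup. 26 (1993).
- [GT] Y. Gao, G. Tiozzo, *The core entropy for polynomials of higher degree*, J. Eur. Math. Soc. 24 (2022).
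- [H] J. Hubbard, *Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz*, in Topological Methods in Modern Mathematics (1993).
- [K1] J. Kiwi, *Rational laminations of complex polynomials*, Contemp. Math. 269 (2001).
- [K2] J. Kiwi, *Wandering orbit portraits*, Trans. Amer. Math. Soc. 354 (2002).
- [K3] J. Kiwi, *Real laminations and the topological dynamics of complex polynomials*, Adv. Math. 184 (2004).
- [K4] J. Kiwi, *Combinatorial continuity in complex polynomial dynamics*, Proc. London Math. Soc. 91 (2005).
- [M] J. Milnor, *Periodic orbits, external rays and the Mandelbrot set*, Astérisque 261 (2000).
- [S] D. Schleicher, *Internal addresses of the Mandelbrot set and Galois groups of polynomials*, Arnold Math. J. 3 (2017).
- [T] W. Thurston, *On the geometry and dynamics of iterated rational maps*, with an appendix by D. Schleicher, in Complex Dynamics: Families and Friends (2009).
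- [T+] W. Thurston, H. Baik, Y. Gao, J. Hubbard, Tan Lei, K. Lindsey, D. Thurston, *Degree-d-invariant laminations*, arXiv:1906.05324.
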